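\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Qst}{Question}[section]
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Construction}[thm]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp enumeration of real multi-nodal hypersurfaces and binodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N10. Secondary 14P05, 14P25, 14T90}
\keywords{Real nodal hypersurface, real enumerative geometry, patchworking.}

\begin{abstract}
For every $d\ge3$ we construct a generic real net of plane curves of degree $d$ in which all $\frac32(d-1)(d-2)(3d^2-3d-11)$ binodal curves are real and have real nodes.
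For an ample divisor $D$ on any smooth real projective variety of dimension $n\ge2$ with a real point, and any $\delta=o(d^n)$, we construct real point conditions satisfied by $\frac1{\delta!}\big((n+1-o(1))D^nd^n\big)^\delta$ real hypersurfaces in $|dD|$ with $\delta$ real nodes.
The constant $n+1$ is optimal. For $\delta=o(d^{n/(n+2)})$ the proportion of real solutions tends to $1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A generic pencil of degree $d$ hypersurfaces in $\mathbb{CP}^n$ has $(n+1)(d-1)^n$ singular members \cite{GKZ}. Likewise, all generic $\delta$ dimensional linear spaces of hypersurfaces have the same number of members with $\delta$ nodes. Over $\R$ the number depends on the linear space, and one would like to know how large it can be.

We consider this problem on a smooth, geometrically irreducible real projective variety $X$ of dimension $n\ge2$ with an ample real divisor $D$. Put $N=\dim|dD|$. Call a hypersurface in $|dD|$ \emph{$\delta$-nodal} if its singular locus consists of $\delta$ nodes which impose independent conditions on $|dD|$. (Independence is automatic when $d\gg\delta$.) These hypersurfaces form a smooth variety of codimension $\delta$ in $|dD|$, whose degree we denote by $N_\delta(d)$. Let $R_\delta(d)$ be the maximal number of real $\delta$-nodal hypersurfaces, with all nodes real, through $N-\delta$ real points in general position. Then $R_\delta(d)\le N_\delta(d)$.

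\begin{Qst}\label{q:asymptotic}
How close is $R_\delta(d)$ to $N_\delta(d)$ when $d$ is large?
\end{Qst}
\begin{Qst}\label{q:exact}
For $\delta\ge2$, can all the $\delta$-nodal members of a generic real $\delta$ dimensional linear space be real, with real nodes?
\end{Qst}

For $X=\PP^n$ and fixed $\delta$, Sinichkin \cite{Sin} proved that
\[
R_1(d)\ge\alpha_nd^n+O(d^{n-1}),\qquad R_\delta(d)\ge\tfrac1{\delta!}(\gamma_nd^n)^\delta+O(d^{n\delta-1}),
\]
with recursively defined constants $\alpha_n<5$ and $\gamma_n<3$. In the complex count the constant is $n+1$. Our first result attains the complex constant on every variety with a real point, and lets $\delta$ grow with $d$.

\begin{thm}\label{thm:multi}
Suppose that $X(\R)\ne\emptyset$. There is a constant $C=C(X,D)$ such that, for all $d,\delta\ge1$ with $\theta:=(\delta/d^n)^{1/(n+1)}<1/C$,
\[
\frac{\big((n+1)D^nd^n\big)^\delta}{\delta!}(1-C\theta)^\delta\ \le\ R_\delta(d)\ \le\ N_\delta(d)\ \le\ \frac{\big((n+1)D^nd^n\big)^\delta}{\delta!}\Big(1+\frac Cd\Big)^\delta .
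\]
In particular, as $d\to\infty$,
\[
\frac{R_\delta(d)}{N_\delta(d)}\to1\ \text{ if }\delta=o(d^{n/(n+2)}),\qquad
\Big(\frac{R_\delta(d)}{N_\delta(d)}\Big)^{1/\delta}\to1\ \text{ if }\delta=o(d^n).
\]
Moreover, $R_1(d)=(n+1)D^nd^n+O(d^{n-1})$.
\end{thm}

The hypothesis $X(\R)\neq\emptyset$ is clearly necessary. Also $\delta\le N=O(d^n)$, so the sharp constant is obtained for every order of growth of $\delta$ below the largest possible one.

Our second result has no error term. It answers Question \ref{q:exact} for binodal plane curves of every degree. Their number is given by a classical formula of Cayley (see \cite[Section 5]{FM}).

\begin{thm}\label{thm:binodal}
For every $d\ge3$ there is a generic real net of plane curves of degree $d$ in which all
\[
N_2(d)=\tfrac32(d-1)(d-2)(3d^2-3d-11)
\]
binodal curves are real and have two real nodes.
\end{thm}

The nets with this property fill an open set of the real Grassmannian. We do not claim that they can be defined by point conditions. We also leave Question \ref{q:exact} open for $\delta\ge3$ and for $n\ge3$.

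Pencils of plane curves whose $3(d-1)^2$ singular members are all real appear in the work of Itenberg, Kharlamov and Shustin \cite[Section 4]{IKS}. Constructions of such pencils due to Kharlamov and to Bertrand are presented in \cite{MMSS}. For surfaces in $\PP^3$, the bound $\frac1{\delta!}(\frac32d^3)^\delta+O(d^{3\delta-1})$ is due to Markwig, Markwig and Shustin \cite{MMS} for $\delta=1$, and to Markwig, Markwig, Shaw and Shustin \cite{MMSS} for fixed $\delta$. Those bounds and the ones in \cite{Sin} come from tropical hypersurfaces through points in Mikhalkin position.

Our proofs use patchworking in the spirit of Viro and Shustin \cite{Viro,Sh}, but no lattice paths. For Theorem \ref{thm:multi} we implant many small copies of one pencil into $X(\R)$. Real local models were implanted into arbitrary varieties, with non-sharp constants, by Ancona \cite{Anc}. Here the copies use up almost all of the volume $D^nd^n$, because they sit over a grid under a finite map with totally real fibers. For Theorem \ref{thm:binodal} we write down a net whose discriminant degenerates into lines and conics that meet only in real points. Some of these points need a second degeneration, which again produces lines and conics.

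Section \ref{sec:basic} contains the facts on deformations of nodes that we use. In Section \ref{sec:data} we choose the pencil and the places where it is implanted, and in Section \ref{sec:patch} we patchwork the copies. Section \ref{sec:net}, which does not depend on Sections \ref{sec:data} and \ref{sec:patch}, constructs the binodal curves. Both theorems are proved in Section \ref{sec:count}.

\section{Notation and basic facts}\label{sec:basic}

We use the same letter for a hypersurface and for its equation. Since $X$ is smooth and irreducible, $X(\R)$ is Zariski dense whenever it is non-empty.

\begin{Def}
Let $L\subseteq|dD|$ be a linear space of dimension $\delta$. A \emph{solution} in $L$ is a hypersurface $F\in L$ together with a set of $\delta$ of its nodes $x_1,\dots,x_\delta$, such that $F$ is the only member of $L$ through these points. It is \emph{real} if $F$ and all $x_i$ are real. It is \emph{clean} if a general member of $|dD|$ which is singular at $x_1,\dots,x_\delta$ has no other singular point.
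\end{Def}

Fix local trivializations and an affine chart of $L$. As $F$ moves, the node $x_i$ continues to a non-degenerate critical point. Its critical value $c_i$ is a function on $L$ whose differential is evaluation at $x_i$. So the defining condition of a solution says that $dc_1,\dots,dc_\delta$ are independent. By the implicit function theorem, real solutions persist under small real analytic perturbations. We will apply this also to limits of families of hypersurfaces in rescaled coordinates.

\begin{lemma}\label{lem:generic}
Suppose that a real linear space $L$ has $R$ clean real solutions. Then a general real linear space near $L$ contains at least $R$ real $\delta$-nodal hypersurfaces with real nodes. If $L$ is the space of all hypersurfaces through $N-\delta$ real points, then $R_\delta(d)\ge R$.
\end{lemma}

\begin{proof}
Let $U$ be a small complex ball around $L$ in the Grassmannian, or around the configuration in $X^{N-\delta}$. Each solution $(F,\{x_i\})$ continues over $U$, and it acquires additional singular points over a closed analytic subset. This subset is proper. Indeed, arbitrarily near $F$ there is a hypersurface $F'$ singular exactly at the $x_i$. It belongs to a linear space near $L$, and in the second case it passes through a complex configuration near the given one. A proper analytic subset is nowhere dense in the real part of $U$. Outside these subsets, distinct solutions give distinct $\delta$-nodal hypersurfaces.
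\end{proof}

\begin{lemma}\label{lem:clean}
Suppose that $|kD|$ has no base points and that $H^i(X,(d-ik)D)=0$ for all $i\ge2$. If the sections of $(d-k)D$ take arbitrary $1$-jets at $x_1,\dots,x_\delta$, then a solution with these nodes is clean.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the product of the squares of the maximal ideals of the $x_i$. By assumption $\mathcal I(dD)$ is $0$-regular with respect to $kD$. It is therefore globally generated \cite[Theorem 1.8.5]{Laz}, and Bertini's theorem applies.
\end{proof}

\section{Choice of the pencil and of the centers}\label{sec:data}

\subsection{The local pencil}
Let $\cP_e$ be the space of real polynomials of degree at most $e$ on $\R^n$. The construction below uses $n+1$ clusters of critical points. Two clusters of this kind were used in \cite[Lemma 2.2]{MMSS}.

\begin{lemma}\label{lem:pencil}
For $e\ge2$ there is a two dimensional subspace $\Pi\subseteq\cP_e$ such that:
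\begin{enumerate}
\item $\Pi$ consists of all polynomials vanishing on a set $S\subseteq\R^n$ of $\dim\cP_e-2$ points;
\item every non-zero element of $\Pi$ has degree exactly $e$;
\item the pencil $\PP(\Pi)$ has $(n+1)(e-1)^n$ real solutions, with nodes in $\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a real pencil on $\PP^n$ with this many real solutions, whose base locus is a smooth complete intersection with Zariski dense real points. The pencil then generates the ideal of these real points, so some of them can serve as $S$. A general real hyperplane at infinity avoids $S$ and the nodes, and is contained in no member.

For $n=2$ take the pencil in the proof of \cite[Lemma 2.1]{MMSS}. It has $3(e-1)^2$ real uninodal members. It is a small perturbation of a pencil spanned by two unions of real lines in general position, so it has $e^2$ distinct real base points.

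Let $n\ge3$. Take a monic polynomial $p$ of degree $e$ with distinct real roots, and let $P$ be its homogenization. Put $\ell=x_0+\dots+x_n$ and $a_i=(-1)^i\binom ni$, and consider the pencil
\[
F_\tau=\sum_{i=0}^n(\tau-i)\,a_i\,P(x_i,\eps\ell).
\]
At $\eps=0$ a member can be singular only at a coordinate point, and these are not base points. So the base locus is a smooth complete intersection of positive dimension, hence irreducible. It contains $(1:\dots:1)$. For small $\eps$ it is still smooth and irreducible and has a real point, so its real points are Zariski dense.

Fix $0\le j\le n$. In the chart $\ell=1$ substitute $x_i=\eps u_i$ for $i\ne j$, and $\tau=j+\eps^e\sigma$. As $\eps\to0$,
\[
\eps^{-e}F_\tau\to a_j\sigma+\sum_{i\ne j}(j-i)\,a_i\,p(u_i).
\]
The last sum has $(e-1)^n$ real non-degenerate critical points. Each gives a real solution for one value of $\sigma$. These solutions persist for small $\eps\ne0$, and there are $n+1$ choices of $j$.
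\end{proof}

\subsection{Real points with independent jets}
Assume that $X(\R)\neq\emptyset$. The first step of the next proof is a version of Scheiderer's theorem on totally real divisors \cite{Sch}; see also \cite{Mon}.

\begin{lemma}\label{lem:fiber}
For some $k\geq1$ there is a finite real morphism $\pi:X\to\PP^n$ with $\pi^*\mathcal O(1)=\mathcal O(kD)$ whose fiber over $0\in\R^n$ consists of $k^nD^n$ distinct real points.
\end{lemma}

\begin{proof}
Let $A$ be a very ample multiple of $D$. Choose real sections $s_1,\dots,s_{n-1}$ of $A$ which cut out transversally a smooth irreducible curve $Y$ with real points. Let $g$ be its genus and let $h=\deg A|_Y$. We claim that, for arbitrarily large $b$, the class $bA|_Y$ contains a sum of distinct real points.

This is clear if $g=0$. Otherwise, choose $g$ distinct real points whose sum $E$ is non-special. The Abel--Jacobi map identifies a small neighborhood $U$ of this tuple in $Y(\R)^g$ with a neighborhood of $[E]$ in the real part of $\operatorname{Pic}^gY$. The real part of $\operatorname{Pic}^0Y$ is a compact group. Hence there are arbitrarily large $l\ge3$ for which $l(gA|_Y-hE)$ is as close to $0$ as we wish. For such $l$ the set
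\[
\Big\{(E_1,\dots,E_{lh})\in U^{lh}\ \Big|\ \sum E_i\sim lgA|_Y\Big\}
\]
is non-empty. Its projection to any two factors is open, because a third factor can absorb small changes. So it contains a tuple of pairwise disjoint divisors. This proves the claim, with $b=lg$.

For large $b$, Serre vanishing shows that this divisor is cut out by a real section $s_n$ of $bA$ on $X$. The system $s_1=\dots=s_n=0$ is transversal and has only real zeros. The same holds for all its small real perturbations. Choose a real section $s_0$ of $A$ vanishing at none of these zeros. For small $\eps\ne0$ put $s_i'=\prod_{j=1}^b(s_i-j\eps s_0)$. Then $\pi=(s_0^b:s_1':\dots:s_{n-1}':s_n)$ is a morphism with the required fiber, and it is finite because $D$ is ample.
\end{proof}

\begin{lemma}\label{lem:jets}
With $k$ as above, there is a constant $c$ with the following property. For every $r\ge1$ there are $(kr)^nD^n$ real points of $X$ at which the sections of $dD$ take arbitrary $e$-jets, whenever $d\ge kr(e+n)+c$.
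\end{lemma}

\begin{proof}
Put $\mu=k^nD^n$. Choose $c$ so large that, for each $c\le c'<c+k$, the divisor $c'D$ has real sections $\beta_1,\dots,\beta_\mu$ whose matrix of values on $\pi^{-1}(0)$ is invertible. Over a neighborhood $U$ of $0$ in $\R^n$, the map $\pi$ is unramified, its fibers are real, and these matrices stay invertible. Let $T$ be a polynomial of degree $r$ with distinct real roots so small that the grid $\Gamma=\{T(x_1)=\dots=T(x_n)=0\}$ lies in $U$. Our points are those of $\pi^{-1}(\Gamma)$.

The products $\prod_iT(x_i)^{a_i}x_i^{b_i}$ with $0\le b_i<r$ span the polynomial ring. Those with $\sum a_i>e$ have zero $e$-jets on $\Gamma$. Hence polynomials of degree at most $r(e+n)$ take arbitrary $e$-jets on $\Gamma$. Write $d=kd'+c'$ with $c\le c'<c+k$, so that $d'\ge r(e+n)$. The sections $\sum_j\beta_j\,\pi^*h_j$, where the $h_j$ are forms of degree $d'$, then take arbitrary $e$-jets on $\pi^{-1}(\Gamma)$.
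\end{proof}

\section{Patchworking}\label{sec:patch}

We now place a small copy of the set $S$ from Lemma \ref{lem:pencil} near each of the chosen points. The remaining point conditions are general.

\begin{prop}\label{prop:patch}
Let $e\ge2$, and suppose that the sections of $dD$ take arbitrary $e$-jets at real points $o_1,\dots,o_M$, where $M\ge\delta$. Then there are $N-\delta$ real points which define a $\delta$ dimensional linear space with at least
\[
\binom M\delta\big((n+1)(e-1)^n\big)^\delta
\]
real solutions. The nodes of each solution can be made arbitrarily close to $\delta$ distinct points among the $o_a$.
\end{prop}

\begin{proof}
Fix real analytic coordinates and a trivialization at each $o_a$. Let $V$ be the space of real sections of $dD$. Let $V_0$ consist of those vanishing to order at least $e$ at every $o_a$, and choose a complement $V_1$. Taking $(e-1)$-jets identifies $V_1$ with $\cP_{e-1}^M$.

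Put $\widehat V=V_0\oplus\cP_{e-1}^M$. For $t>0$ define an isomorphism $\widehat V\to V$ by
\[
(G,g_1,\dots,g_M)\mapsto F_t=G+G_t,
\]
where $G_t\in V_1$ has $(e-1)$-jet $t^eg_a(x/t)$ at $o_a$. Then $G_t$ is a polynomial in $t$ without constant term. Let $f_a\in\cP_e$ be the sum of $g_a$ and the degree $e$ Taylor term of $G$ at $o_a$. We have, analytically in $t$,
\begin{equation}\label{eq:bubble}
F_t=G+O(t),\qquad t^{-e}F_t(o_a+tx)=f_a(x)+O(t).
\end{equation}
By assumption, the map $(f_1,\dots,f_M):\widehat V\to\cP_e^M$ is onto.

Let $W\subseteq\widehat V$ be defined by the $M|S|$ independent conditions $f_a|_S=0$. It maps onto $\Pi^M$. By Lemma \ref{lem:pencil}(2), an element of $W$ is determined by its component $G$. So we may view $W$ as a space of sections on $X$.

Let $\omega$ be a choice of $\delta$ indices $a$ and, for each of them, of a solution $(\phi_a,x_a)$ from Lemma \ref{lem:pencil}(3). The conditions $f_a(x_a)=0$, which are equivalent to $f_a\in\R\phi_a$, define a subspace $W_\omega\subseteq W$ of codimension $\delta$. For each chosen $a$, the condition $f_a=0$ defines a hyperplane $W_{\omega,a}\subseteq W_\omega$.

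Take a general set $Q$ of $\dim W-\delta-1$ real points of $X$. Evaluation of $G$ on $Q$ is then an isomorphism from each of the finitely many spaces $W_{\omega,a}$ to $\R^Q$. It follows that $L_0=\{G|_Q=0\}\subseteq W$ has dimension $\delta+1$. It also follows that $L_0\cap W_\omega$ is a line on which all the chosen $f_a$ are non-zero. So each $\omega$ gives a real solution of the limit problem, in which the chosen $f_a$ are required to have nodes.

Now impose on $F_t$ the points of $Q$ and of the sets $o_a+tS$. There are $\dim V-\delta-1=N-\delta$ of them. By \eqref{eq:bubble}, these conditions converge after rescaling to the independent conditions defining $L_0$. So they define a space $L_t$ converging to $L_0$, and every solution of the limit problem persists for small $t$. Its nodes are $o_a+t(x_a+O(t))$, so different choices of $\omega$ give different solutions.
\end{proof}

\section{Construction of real binodal curves}\label{sec:net}

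In this section $X=\PP^2$, $\delta=2$ and $d\ge3$.

\subsection{The net and its limit discriminant}

\begin{Construction}\label{con:net}
Take general real numbers $v_0<\dots<v_{d+1}$ and put $V_i=(1,v_i,v_i^2)$. We view these vectors also as points of a projective plane. No three of the lines $V_iV_j$ have a common point other than one of the $V_i$. The lines $V_iV_{i+1}$ are called \emph{sides}. Set
\begin{equation}\label{eq:data}
A_i=V_i,\qquad B_j=V_{d+1-j},\qquad\rho_{ij}=1+\eps q^{i+j},
\end{equation}
where $q>0$ is small and $\eps>0$ is small in terms of $q$. Next make a much smaller general perturbation of the $\rho_{ij}$. Then make a still smaller general perturbation of the $A_i$ and $B_j$, independently of each other. Finally, for $t>0$ small in terms of all these choices, put
\[
F_s=\sum_{\substack{i,j\geq0\\ i+j\le d}}\sigma_i\sigma_j\,t^{i^2+j^2}\,b_{ij}(s)\,x^iy^j,\qquad b_{ij}(s)=\rho_{ij}\det(s,A_i,B_j),\qquad s\in\R^3.
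\]
Here $\sigma_i=(-1)^{\lfloor i/2\rfloor}$, so that $\sigma_{i-1}\sigma_{i+1}=-1$. The forms $b_{ij}$ span $(\R^3)^*$, so the curves $F_s$ form a net.
\end{Construction}

Let $\mathcal A$ be the following weighted arrangement in the projective $s$-plane:
\begin{itemize}
\item the lines $\ell_{ij}=\{b_{ij}=0\}$ for $i,j\ge1$, $i+j<d$, with weight $4$;
\item the lines $\ell_{ij}=\{b_{ij}=0\}$ for $i,j\ge1$, $i+j=d$, with weight $1$;
\item the conics $K_{ij}=\{b_{ij}b_{i+1,j+1}=b_{i+1,j}b_{i,j+1}\}$ for $i,j\ge0$, $i+j\le d-2$, with weight $1$.
\end{itemize}
The line $\ell_{ij}$ passes through $A_i,B_j$, and the conic $K_{ij}$ passes through $A_i,A_{i+1},B_j,B_{j+1}$. We call these points the \emph{anchors} of the curve. The points $A_1,\dots,A_{d-1}$ and $B_1,\dots,B_{d-1}$ are called \emph{special}. The only other anchors are $A_0$ and $B_0$.

\begin{lemma}\label{lem:global}
The conics $K_{ij}$ are smooth. Any two curves of $\mathcal A$ meet transversally and only in real points. A point $A_i$ or $B_j$ lies on a curve of $\mathcal A$ only if it is an anchor of that curve.
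\end{lemma}

\begin{proof}
The last assertion holds because the points were perturbed independently. The others are open conditions, so we may check them before this perturbation.

The conic $K_{ij}$ is the member with parameter
\[
r_{ij}=\frac{\rho_{ij}\rho_{i+1,j+1}}{\rho_{i+1,j}\rho_{i,j+1}}
\]
of the pencil through its four anchors. The singular members have parameters $0,\infty$ and $1$. By the Pl\"ucker relation, the last of them is the union of the sides $A_iA_{i+1}$ and $B_jB_{j+1}$. Since $r_{ij}\ne1$ is close to $1$, the conic $K_{ij}$ is smooth and close to this union.

Each of these two sides meets $K_{ij}$ at two anchors. Any other line $V_aV_b$ meets their union, and hence $K_{ij}$, in two distinct real points. In the same way, two conics with no side in common meet in four distinct real points.

Suppose that two conics have a common side. They meet at its two anchors, and transversally at a real point near the intersection of their other sides. They are also transversal at the two anchors. Indeed, the tangent at an anchor varies with $r_{ij}$, and the two parameters were perturbed independently. So three intersection points are real and simple, and therefore the fourth is too.
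\end{proof}

\subsection{The arrangement at a special point}

Interchanging $x$ with $y$ and reversing the order of the $V_i$ interchanges the roles of the $A_i$ and the $B_j$. So it is enough to study a special point $B_j$. Put $e=d-j$, and for $0\le i\le e$ put
\[
g_i=-\det(B_j,A_i,B_{j-1}),\qquad u_i=\det(B_j,A_i,B_{j+1})/g_i .
\]
For the unperturbed data \eqref{eq:data} we have $g_i>0$ and
\[
u_i=\frac{v_{e+1}-v_e}{v_{e+2}-v_{e+1}}\cdot\frac{v_e-v_i}{v_{e+2}-v_i},\qquad\text{so}\qquad u_0>\dots>u_{e-1}>u_e=0 .
\]
Define Laurent polynomials in $w$, depending on a point $(\xi,\eta)$ of the affine plane, by
\[
p_i(w)=\Phi_iw+\Psi_iw^{-1}-\xi u_i-\eta,\qquad 0\le i\le e.
\]
Here $\Psi_i=\rho_{i,j-1}/\rho_{ij}$, while $\Phi_i=u_i\rho_{i,j+1}/\rho_{ij}$ for $i<e$ and $\Phi_e=0$. Consider the following weighted curves in the $(\xi,\eta)$-plane:
\begin{itemize}
\item for $1\le l\le e-1$, the two lines $\Lambda_l^\pm=\{\xi u_l+\eta=\pm2\sqrt{\Phi_l\Psi_l}\}$, with weight $2$; on them $p_l$ has the double root $w_l^\pm=\pm\sqrt{\Psi_l/\Phi_l}$;
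\item for $0\le i\le e-1$, the curve $G_i$ on which $p_i$ and $p_{i+1}$ have a common root, with weight $1$.
\end{itemize}
Let $\Phi^{(i)}(u)$ and $\Psi^{(i)}(u)$ be the affine functions which take the values $\Phi_a$ and $\Psi_a$ at $u_a$ for $a=i,i+1$. Then $G_i$ is parametrized by the common root $w$ through the identity in $u$
\begin{equation}\label{eq:param}
\xi u+\eta=\Phi^{(i)}(u)\,w+\Psi^{(i)}(u)\,w^{-1}.
\end{equation}
Thus $G_i$ is the image of the hyperbola $\{(w,w^{-1})\}$ under a real linear map close to the identity. It is tangent to the lines $\Lambda_l^\pm$ with $l=i,i+1$.

\begin{lemma}\label{lem:local}
The following hold.
\begin{enumerate}
\item Each of the lines $\Lambda_l^\pm$ meets each line with index $l'\ne l$ in one point, and each $G_i$ with $i\ne l-1,l$ in two distinct real points. At all these points
\begin{equation}\label{eq:sign}
p_{l-1}(w_l^\pm)\,p_{l+1}(w_l^\pm)<0 .
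\end{equation}
\item Any two of the conics $G_i$ meet in four distinct real points.
\item The intersection points of $G_i$ listed in (1) and (2) lie on no line $\Lambda_l^\pm$ with $l=i,i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (1) and (2) are open conditions, so we check them for the data \eqref{eq:data}. With $\eps'=\eps q^{j-1}(1-q)$ we have
\[
\Phi_i=u_i(1-\eps'q^{i+1})+O(\eps^2),\qquad\Psi_i=1+\eps'q^i+O(\eps^2),\qquad 0\le i\le e .
\]
Therefore $\Phi^{(i)}(u)\Psi^{(i)}(u)=u+\eps'm_i(u)+O(\eps^2)$, where
\[
m_i(u)=q^i\lambda_i(u)(u-qu_i)+q^{i+1}\big(1-\lambda_i(u)\big)(u-qu_{i+1}),\qquad\lambda_i(u)=\frac{u-u_{i+1}}{u_i-u_{i+1}}.
\]

(1) We have $m_l(u_l)=q^l(1-q)u_l>0$. If $i>l$, then $m_i(u_l)=O(q^{l+1})$. If $i<l-1$, then $q^{-i}m_i(u_l)\to\lambda_i(u_l)u_l<0$ as $q\to0$. So for small $q$,
\[
m_l(u_l)>m_i(u_l)\qquad\text{whenever }i\ne l-1,l.
\]
By \eqref{eq:param}, the intersection $G_i\cap\Lambda_l^\pm$ is given by
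\[
\Phi^{(i)}(u_l)\,w^2\mp2\sqrt{\Phi_l\Psi_l}\;w+\Psi^{(i)}(u_l)=0 .
\]
The discriminant is $4\eps'\big(m_l(u_l)-m_i(u_l)\big)+O(\eps^2)>0$, so there are two real points. Since $\xi=w+O(\eps)$, at both of them $|\xi-w_l^\pm|$ has order exactly $\sqrt\eps$.

At $\eps=0$ the line $\Lambda_l^\pm$ is tangent to $\xi\eta=1$ at $\xi=w_l^\pm$, and lines with different indices are not parallel. So $|\xi-w_l^\pm|$ stays bounded away from $0$ where $\Lambda_l^\pm$ meets a line with another index.

On $\Lambda_l^\pm$, subtracting $p_l(w_l^\pm)=0$ gives
\[
p_a(w_l^\pm)=(u_a-u_l)(w_l^\pm-\xi)+O(\eps),\qquad a=l-1,\ l+1.
\]
At all the points just found the first term dominates. Since $u_{l-1}>u_l>u_{l+1}$, this proves \eqref{eq:sign}.

(2) By \eqref{eq:param}, over any compact set of non-zero values of $\xi$ the conic $G_i$ contains the graph
\[
\xi\eta=1+\eps'\xi^2m_i(\xi^{-2})+O(\eps^2).
\]
So each simple positive root of $m_i-m_{i'}$ gives two real points of $G_i\cap G_{i'}$. Let $i<i'\le e-1$. As $q\to0$, the quadratic $q^{-i}(m_i-m_{i'})$ tends to $u\lambda_i(u)$. The limit has positive leading coefficient and the roots $0$ and $u_{i+1}>0$. Moreover,
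\[
m_i(0)=q^{i+1}(1-q)\frac{u_iu_{i+1}}{u_i-u_{i+1}},\qquad m_{i'}(0)=O(q^{i+2}).
\]
Thus $m_i(0)-m_{i'}(0)>0$, so the root near $0$ is positive as well. This gives four points.

(3) Suppose that an intersection point of $G_i$ with a curve $\Gamma$, as in (1) or (2), lies on $\Lambda_l^\pm$ with $l\in\{i,i+1\}$. The common root of $p_i$ and $p_{i+1}$ is then $w_l^\pm$, so the product in \eqref{eq:sign} vanishes. By (1), this forces $\{G_i,\Gamma\}=\{G_{l-1},G_l\}$. Both conics are then tangent to $\Lambda_l^\pm$ at this point, which contradicts (2).
\end{proof}

\subsection{Lifting the intersection points}

We rescale $x$ and $y$ by powers of $t$, and \emph{normalize} $F_s$ by dividing it by a signed monomial in $t,x,y$. A \emph{branch} along a curve $\Gamma$, at a real point of $\Gamma$, is a real non-degenerate critical point of the normalized polynomial with the following two properties. It depends analytically on $t$ and on the parameters near that point. Its critical value at $t=0$ is a reduced local equation of $\Gamma$.

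If two curves cross transversally at a real point, then a branch along each of them yields a real solution for small $t$, by the implicit function theorem. The two nodes will be distinct because the two curves use different rescalings.

\begin{lemma}\label{lem:liftglobal}
At each real non-special point of a curve of $\mathcal A$, there are as many branches along it as its weight. In addition, each line of weight $4$ gives two real solutions at non-special points, in which both nodes come from branches along this line.
\end{lemma}

\begin{proof}
\emph{The conic $K_{ij}$.} Put $x=\pm t^{-2i-1}z$ and $y=\pm t^{-2j-1}w$. After normalization, the monomial with exponent $(i+a,j+b)$ becomes $t^{a(a-1)+b(b-1)}z^aw^b$. For a suitable choice of the signs, the limit is
\[
b_{ij}+b_{i+1,j}z+b_{i,j+1}w+b_{i+1,j+1}zw .
\]
It has a non-degenerate critical point at $(z,w)=-(b_{i,j+1},b_{i+1,j})/b_{i+1,j+1}$, whose critical value is an equation of $K_{ij}$. Each of the four coefficients vanishes on the smooth conic only at two anchors. So away from the anchors the critical point lies in the torus, and we obtain a branch. At the anchor $B_0$ we have $j=0$, $z\ne0$ and $w=0$. This point is allowed, because no negative power of $w$ occurs when $j=0$. The anchor $A_0$ is symmetric.

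\emph{The line $\ell_{ij}$ with $i+j=d$.} Use the same rescaling. Now only exponents with $a+b\le0$ occur. In the affine coordinates $U=1/w$, $Z=z/w$ on $\PP^2$, the normalized polynomial is
\[
b_{ij}+t^2\big(U(\alpha Z^{-1}+\beta)+\gamma Z+\gamma'Z^{-1}\big)+O(t^4),
\]
and it is regular for $Z\ne0$. The coefficients $\alpha=\pm b_{i-1,j}$ and $\beta=\pm b_{i,j-1}$ do not vanish on $\ell_{ij}$ away from its anchors. So the coefficient of $t^2$ has exactly one critical point, with $Z=-\alpha/\beta$. It is real and non-degenerate, and gives a branch.

\emph{The line $\ell_{ij}$ with $i+j<d$.} Put $x=t^{-2i}z$ and $y=t^{-2j}w$. The normalized polynomial is
\[
b_{ij}+t\big(\alpha_+z+\alpha_-z^{-1}+\beta_+w+\beta_-w^{-1}\big)+O(t^2),
\]
where $\alpha_\pm=\sigma_i\sigma_{i\pm1}b_{i\pm1,j}$ and $\beta_\pm=\sigma_j\sigma_{j\pm1}b_{i,j\pm1}$. At a point $s=A_i+\mu B_j$ with $\mu\ne0$,
\[
b_{i\pm1,j}=\rho_{i\pm1,j}\det(A_i,A_{i\pm1},B_j),\qquad b_{i,j\pm1}=\mu\,\rho_{i,j\pm1}\det(B_j,A_i,B_{j\pm1}).
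\]
By convex position, the line $A_iB_j$ separates $A_{i-1}$ from $A_{i+1}$, and $B_{j-1}$ from $B_{j+1}$. By the choice of the $\sigma_i$ we get $\alpha_+\alpha_->0$ and $\beta_+\beta_->0$. So the coefficient of $t$ has four real non-degenerate critical points, and they give four branches.

Finally, put $s=A_i+\mu B_j+t\zeta s_*$, where $b_{ij}(s_*)=1$. The four critical values, divided by $t$, tend to $\zeta\pm a\pm b\mu$ with constants $a,b>0$. The four lines $\zeta\pm a\pm b\mu=0$ have transversal crossings at $(\mu,\zeta)=(\pm a/b,0)$. These give the two additional solutions.
\end{proof}

\begin{lemma}\label{lem:liftlocal}
Let $B_j$ be special and put $a=d-j-1$. There are at least $18a^2-14a$ real solutions for which $s\to B_j$ as $t\to0$. The same holds for $A_j$.
\end{lemma}

\begin{proof}
Substitute
\[
s=B_j+t\sigma_j\sigma_{j+1}(\xi B_{j+1}-\eta B_{j-1}),\qquad y=t^{-2j}w .
\]
Then $b_{ij}(s)=-t\sigma_j\sigma_{j+1}\rho_{ij}g_i(\xi u_i+\eta)$. So the terms containing $y^{j-1}$, $y^j$ and $y^{j+1}$ have the same order in $t$. After normalization, $F_s$ becomes
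\[
\sum_{i=0}^et^{i^2}x^i\big(\kappa_ip_i(w)+O(t)\big)+\sum_{i>e}t^{i^2}x^i\,O(1),\qquad\kappa_i=\sigma_i\rho_{ij}g_i .
\]
The error terms are Laurent polynomials in $w$ with coefficients polynomial in $t,\xi,\eta$. We claim that, at each intersection point from Lemma \ref{lem:local}, each of the two curves has as many branches as its weight.

For $\Lambda_l^\pm$ put $x=t^{-2l}z$, and let $f$ be the normalized polynomial. The equations $\partial_wf=t^{-1}\partial_zf=0$ are analytic in $t$. At $t=0$ they read
\[
p_l'(w)=0,\qquad \kappa_{l+1}p_{l+1}(w)-\kappa_{l-1}p_{l-1}(w)z^{-2}=0 .
\]
Since $\kappa_{l-1}\kappa_{l+1}<0$, inequality \eqref{eq:sign} gives two simple real zeros with $w=w_l^\pm$. Their critical values tend to $\kappa_lp_l(w_l^\pm)$, which is an equation of the line.

For $G_i$ put $x=t^{-2i-1}z$. The limit is $\kappa_ip_i(w)+\kappa_{i+1}p_{i+1}(w)z$. The common root $w_0$ is real. It is a simple root of $p_{i+1}$, by Lemma \ref{lem:local}(3) if $i+1<e$, and because $\Phi_e=0$ if $i+1=e$. So the limit has a real node at
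\[
w=w_0,\qquad z=-\frac{\kappa_ip_i'(w_0)}{\kappa_{i+1}p_{i+1}'(w_0)} .
\]
If $i>0$, then $z\ne0$ by Lemma \ref{lem:local}(3). If $i=0$, the value $z=0$ is allowed. The critical value vanishes along $G_i$. Its differential is
\[
-\kappa_i(u_i\,d\xi+d\eta)-\kappa_{i+1}z\,(u_{i+1}\,d\xi+d\eta),
\]
which is non-zero because $u_i\ne u_{i+1}$. This proves the claim.

There are $a=e-1$ pairs of lines, each line of weight $2$, and $a+1$ conics. By Lemma \ref{lem:local}, the line--line, line--conic and conic--conic intersections give
\[
16\binom a2+8a(a-1)+4\binom{a+1}2=18a^2-14a
\]
real solutions.
\end{proof}

\section{Count of nodal hypersurfaces}\label{sec:count}

\subsection{The complex count}
Let $J$ be the bundle of $1$-jets of sections of $dD$. It is an extension of $\mathcal O(dD)$ by $\Omega^1_X(dD)$, so $c_n(J)=(n+1)D^nd^n+O(d^{n-1})$.

\begin{lemma}\label{lem:upper}
If $dD$ is very ample, then $N_\delta(d)\le c_n(J)^\delta/\delta!$.
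\end{lemma}

\begin{proof}
A general $\delta$ dimensional linear space $L$ meets the variety of $\delta$-nodal hypersurfaces transversally, and so has at least $N_\delta(d)$ solutions. Ordering the nodes gives $\delta!\,N_\delta(d)$ simple zeros of a section of the bundle $\bigoplus_{i=1}^\delta\operatorname{pr}_i^*J\otimes\mathcal O_L(1)$ on $X^\delta\times L$. This bundle is globally generated, and simple zeros persist when the section is made general. So their number is at most the top Chern number, which equals $c_n(J)^\delta$.
\end{proof}

\subsection{Real multi-nodal hypersurfaces}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
By taking $C$ large we may assume that $\theta$ is small, and hence that $d$ is large. The upper bound is then Lemma \ref{lem:upper}.

Put $r=\lceil\theta d\rceil$. Since $\theta d=(\delta d)^{1/(n+1)}\ge1$, we have $r\le2\theta d$ and $\delta\le\theta r^n$. Take the $M=(kr)^nD^n$ points of Lemma \ref{lem:jets}. Let $e$ be the largest integer with $d\ge kr(e+n)+c$. Then
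\[
kr(e-1)\ge d-C_1r
\]
for a constant $C_1=C_1(X,D)$. In particular $e\ge2$, and Proposition \ref{prop:patch} applies.

Since $d-k\ge kr(1+n)+c$, the sections of $(d-k)D$ take arbitrary $1$-jets at the $M$ points. This is an open condition, so it also holds at the nodes of each solution from Proposition \ref{prop:patch}. By Lemma \ref{lem:clean} and Serre vanishing, these solutions are clean. Lemma \ref{lem:generic} now gives
\[
R_\delta(d)\ge\binom M\delta\big((n+1)(e-1)^n\big)^\delta\ge\frac1{\delta!}\big((n+1)(M-\delta)(e-1)^n\big)^\delta .
\]
The lower bound follows, because
\[
(M-\delta)(e-1)^n\ge(1-\theta)\,D^n\big(kr(e-1)\big)^n\ge(1-\theta)(1-2C_1\theta)^nD^nd^n .
\]

If $\delta=o(d^n)$, then $\theta\to0$. If $\delta=o(d^{n/(n+2)})$, then $\delta\theta\to0$ and $\delta/d\to0$. This gives the two limits. For $\delta=1$, the same argument with $r=1$ gives $R_1(d)\ge(n+1)D^n(d-C_1)^n$.
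\end{proof}

\subsection{Real binodal curves}

\begin{proof}[Proof of Theorem \ref{thm:binodal}]
We count the real solutions in the net of Construction \ref{con:net}. The arrangement $\mathcal A$ has $I=\binom{d-1}2$ lines of weight $4$, $d-1$ lines of weight $1$, and $\binom d2$ conics. Its weighted degree is $3(d-1)^2$. Count each intersection point of each pair of its curves with the product of their weights. By Lemma \ref{lem:global} all these points are real and simple, and the total is
\[
T=\frac12\Big(9(d-1)^4-16I-(d-1)-4\binom d2\Big).
\]

Let $B_j$ be special and let $a=d-j-1$. Through $B_j$ pass $a$ lines of weight $4$, one line of weight $1$, and $2a+1$ conics. So $B_j$ contributes
\[
\tfrac12\big((6a+2)^2-16a-(2a+2)\big)=18a^2+3a+1
\]
to $T$, and so does $A_j$. This exceeds the number of solutions in Lemma \ref{lem:liftlocal} by $17a+1$. By Lemma \ref{lem:liftglobal}, the non-special points give as many real solutions as they contribute to $T$, and there are $2I$ more.

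All these solutions are different, since they differ in the limit of $s$, in the limit of the rescaled parameters, or in the scale or rescaled position of a node. Their number is
\begin{align*}
T+2I-2\sum_{a=0}^{d-2}(17a+1)&=T-32I-2(d-1)\\
&=\frac{d-1}2\big(9(d-1)^3-42d+75\big)\\
&=\frac32(d-1)(d-2)(3d^2-3d-11)=N_2(d).
\end{align*}

The solutions are clean. For $d\ge4$ this follows from Lemma \ref{lem:clean} with $k=1$, because cubics take arbitrary $1$-jets at two points. For $d=3$, a general cubic singular at two given points is the union of a line and a smooth conic through them. By Lemma \ref{lem:generic}, a general real net near ours contains $N_2(d)$ real binodal curves with real nodes. These are all of its binodal curves.
\end{proof}

\end{document}
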